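\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sP}{{}^*\!P}
\newcommand{\snu}{{}^*\!\nu}
\newcommand{\dual}[1]{(#1)_{\bullet}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of the Frostman dimension formula for \(\SL(2,\R)\) Furstenberg measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

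\begin{abstract}
For compactly supported, strongly irreducible and proximal laws on \(\SL(2,\R)\), Rush determined the Frostman dimension of the Furstenberg measure and an explicit range of negative exponents for which Le Page's transfer operators have a spectral gap. We derive his theorems from one moment estimate, obtained by cutting a random product near the time at which a given vector is shortest. We also correct a borderline case of his statement on the regularity of the eigenfunctions.
\end{abstract}

\section{Introduction}
Throughout, \(\mu\) is a Borel probability measure on \(\SL(2,\R)\) with compact support. We assume that \(\mu\) satisfies \textit{SIP}: its support preserves no non-empty finite set of lines (strong irreducibility), and generates a semigroup containing a matrix with a simple dominant eigenvalue (proximality). We write \(\mu^n\) for the convolution powers, \(|g|\) for the operator norm and \(g^*\) for the transpose.

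Points of the projective line \(\BP\) are represented by unit vectors. This gives a meaning to \(|gx|\), to \(|\ip{x}{y}|\) and to the distance \(d(x,y):=|x\wedge y|\). The space \(C^\zeta(\BP)\), \(0<\zeta\le1\), carries the norm \(|f|_\zeta=|f|_\infty+[f]_\zeta\), where \([f]_\zeta\) is the \(\zeta\)-H\"older constant for \(d\). We study the transfer operators
\[P_tf(x):=\int|gx|^tf(gx)\diff\mu(g),\qquad \sP_tf(w):=\int|g^*w|^tf(g^*w)\diff\mu(g),\]
whose dual actions on measures are denoted by \(\dual{P_t}\) and \(\dual{\sP_t}\). The \textit{Furstenberg measure} \(\nu_F\) is the only probability measure fixed by \(\dual{P_0}\). The \textit{Frostman dimension} \(\dim_F\eta\) of a finite measure \(\eta\) on \(\BP\) is the supremum of the \(D\ge0\) for which \(\eta(B(x,r))\le Cr^D\) holds for some \(C\) and all \(x\) and \(r>0\).

Rush \cite{Rus26} recently obtained explicit results on both \(P_t\) and \(\dim_F\nu_F\). His proof is the only one we know of, and our aim is to give a much shorter one. We first recall the two settings in which the results arise.

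\subsubsection*{Motivation 1: Negative moments}
By a theorem of Sert \cite{Ser19}, the large deviations of \(\log|g|\) under \(\mu^n\) are governed by the Legendre transform of
\[k(t):=\lim_{n\to\infty}\frac1n\log\int|g|^t\diff\mu^n(g).\]
The usual route to analyticity of \(k\) is a spectral gap for \(P_t\). Le Page \cite{Pag82} found one for \(t\) near \(0\), and Guivarc'h and Le Page \cite{GP16} for all \(t>0\). The perturbative argument at \(0\) does not identify how far to the left the gap extends.

\subsubsection*{Motivation 2: Regularity of stationary measures}
Guivarc'h \cite{Gui90} proved that \(\dim_F\nu_F>0\). Aoun and Sert \cite{AS22} gave an effective lower bound, and Gorodetski, Kleptsyn and Monakov \cite{GKM22} extended positivity to random diffeomorphisms. The exact value was found in \cite{Rus26}, in terms of the probability that a product has a prescribed singular direction to very high precision.

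\subsection{Main results}
Let \(\omega_-(g)\) be the line most contracted by \(g\), and let \(\upsilon_+(g)=\omega_-(g^*)^\perp\) be the image of the line most expanded by \(g\). If \(|g|=1\), any consistent choice will do. Following \cite{Rus26}, for \(\alpha\ge0\) and \(\gamma\in[0,2]\) put
\begin{align*}
E_\gamma(\alpha,\epsilon,n,x)&:=\Big\{g:\ \big|\tfrac1n\log|g|-\alpha\big|\le\epsilon,\ \ d(x,\omega_-(g))\le e^{-n(\gamma-\epsilon)\alpha}\Big\},\\
I_\gamma(\alpha)&:=\lim_{\epsilon\to0}\varlimsup_{n\to\infty}\frac1n\log\sup_{x\in\BP}\mu^n(E_\gamma(\alpha,\epsilon,n,x)),
\end{align*}
and let \(\mathrm A:=\{\alpha\ge0:I_0(\alpha)>-\infty\}\). Set
\[J(s):=\sup_{\alpha\in\mathrm A}\{I_2(\alpha)-s\alpha\},\qquad t_c:=\inf\{t\in\R:k(t)>J(t)\},\]
and for \(t\in(t_c,0]\) define \(\zeta_t\) by
\[J(t-2\zeta_t)=k(t).\]
Lemma \ref{lem:zeta} shows that \(-1\le t_c<0\), that \(\zeta_t\) is well defined, and that \(0<\zeta_t\le1+t\). The four results below are Theorems 1.5--1.7 and Corollary 1.8 of \cite{Rus26}, with one correction explained in Remark \ref{rem:correction}.

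\begin{theo}\label{theo:gap}
Let \(t\in(t_c,0]\). Exactly one probability measure \(\nu_t\) satisfies \(\dual{P_t}\nu_t=e^{k(t)}\nu_t\), and exactly one continuous function \(h_t\) satisfies \(P_th_t=e^{k(t)}h_t\) and \(\nu_t(h_t)=1\). For every \(0<\zeta<\zeta_t\), the function \(h_t\) is a strictly positive element of \(C^\zeta(\BP)\), and on this space
\[P_t=e^{k(t)}(\nu_t\otimes h_t+S_t),\qquad(\nu_t\otimes h_t)f:=\nu_t(f)h_t,\]
where \(S_t\) has spectral radius less than \(1\). The function \(k\) is analytic on \((t_c,0)\).
\end{theo}

\begin{theo}\label{theo:measure}
Let \(t\in(t_c,0]\). Among probability measures of Frostman dimension greater than \(-t\), the equation \(\dual{\sP_t}\snu_t=e^{k(t)}\,\snu_t\) has exactly one solution. Its dimension is
\[\dim_F\snu_t=\zeta_t-t,\]
and \(h_t\) is proportional to \(x\mapsto\int|\ip{x}{w}|^t\diff\snu_t(w)\). If \(t<0\), then
\begin{equation}\label{eq:exponent}
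\min\big\{1+t,\ \sup\{\zeta:h_t\in C^\zeta(\BP)\}\big\}=\zeta_t.
\end{equation}
In particular, the supremum equals \(\zeta_t\) whenever \(\zeta_t<1+t\).
\end{theo}

\begin{remark}\label{rem:correction}
In \cite{Rus26}, \eqref{eq:exponent} is stated without the minimum. The two statements differ only when \(\zeta_t=1+t\), and there the version without the minimum can fail. Let \(\mu\) be the law of \(\mathrm{diag}(2,\frac12)R\), where \(R\) is a uniformly random rotation. Then SIP holds and \(P_t1\) is constant, so \(h_t\equiv1\) is Lipschitz. Yet \(\zeta_t\le1+t<1\) for all \(t\in(t_c,0)\). The argument in \cite{Rus26} also gives only \eqref{eq:exponent}, since Proposition A.4 there assumes \(\zeta<1+t\).
\end{remark}

\begin{theo}\label{theo:I}
The inequality \(I_\gamma(\alpha)+t(1-\gamma)\alpha\le k(t)-\zeta_t\gamma\alpha\) holds whenever \(t\in(t_c,0]\), \(\alpha\in\mathrm A\) and \(\gamma\in[0,2]\).
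\end{theo}

\begin{cor}\label{cor:main}
Define \({}^*\!I_2\) in the same way as \(I_2\), with \(\upsilon_+(g)\) in place of \(\omega_-(g)\). The equation
\[\sup_{\alpha\in\mathrm A}\{{}^*\!I_2(\alpha)+2\zeta\alpha\}=0\]
has a unique solution \(\zeta\). This solution lies in \((0,1]\) and equals \(\dim_F\nu_F\).
\end{cor}

\subsection{Sketch of the proof}
Everything follows from the estimate
\begin{equation}\label{eq:key}
\sup_{x\in\BP}\int|g|^\zeta|gx|^{t-\zeta}\diff\mu^n(g)\le Ce^{nk(t)},\qquad0<\zeta<\zeta_t.
\end{equation}
It rests on a deterministic observation (Lemma \ref{lem:cut}). If a product expands \(x\) much less than it could, then the whole loss is already accounted for by an initial segment which contracts \(x\) almost as much as possible. Such segments are exactly what \(I_2\) counts. Summing over the length of the segment proves \eqref{eq:key} in Section \ref{sec:moment}.

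Theorem \ref{theo:I} is Markov's inequality applied to \eqref{eq:key}. The spectral gap follows from \eqref{eq:key} by a direct contraction argument (Section \ref{sec:gap}). Finally, the integral in \eqref{eq:key} is comparable to a Riesz potential of the iterates of a measure under \(\sP_t\), which gives both bounds on the Frostman dimension (Section \ref{sec:dimension}). The appendix is used only when \(t<0\), for \eqref{eq:exponent} and the uniqueness of \(\snu_t\).

The proof in \cite{Rus26} first establishes the spectral gap for auxiliary parameters \(t_c',\zeta_t'\), built from all the \(I_\gamma\), using quasi-compactness and a Perron--Frobenius theorem for cones. It then identifies them with \(t_c,\zeta_t\) through Fourier analysis of Riesz potentials, and treats \(t=0\) by a further argument. None of these steps is needed here, and Corollary \ref{cor:main} does not use a spectral gap at all. Beyond basic analysis we quote two results: analytic perturbation of a simple eigenvalue, and Furstenberg's theorem.

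Several ingredients are borrowed. The duality between \(P_t\) and \(\sP_t\) appears in \cite{GP16,GQX22,Rus26}. Iterating Lebesgue measure under \(\sP_t\), and the elementary estimates of Lemmas \ref{lem:holder} and \ref{lem:Y}, are adapted from \cite{Rus26}. The sum in the proof of Lemma \ref{lem:cut} is the classical reduction of order formula, and we treat it much as one treats a perpetuity \cite{Kes73}. The shortest vector of an orbit is also used by Gorodetski and Kleptsyn \cite[\S5]{GK21}, for products with controlled hyperbolicity. The truncated distance in Section \ref{sec:gap} comes from Hairer and Mattingly \cite{HM08}. Proposition \ref{prop:riesz}(i) is the circle version, proved in \cite{Rus26}, of a theorem of Wallin \cite{Wal66}. Our proof of it is modelled on the Caffarelli--Silvestre extension \cite{CS07}.

\section{Preliminaries}
Fix \(M>1\) such that \(|g|\le M\) on \(\supp\mu\). Let \(g_1,g_2,\dots\) be independent with law \(\mu\), and put \(G_n:=g_n\cdots g_1\) and \(G_0:=\mathrm{Id}\). Let \(\lambda\) be the rotation-invariant probability measure on \(\BP\). The positive constants \(c,C\) may change from line to line. They may depend on \(\mu,t,\zeta\), but never on \(n\) or on points of \(\BP\).

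We use Furstenberg's theorem in the following form (\cite{Fur63}; see \cite[Part A, Chapters II and III]{BL85}): under our assumptions the stationary probability measure is unique, and \(\frac1n\E\log|G_nx|\) converges uniformly in \(x\) to a positive constant. Note that the law of \(g_1^*\) also satisfies SIP.

\subsection{Expansion bounds}
For \(g\in\SL(2,\R)\), the singular value decomposition and \(\det g=1\) give
\begin{gather}
|g|^{-1}\le|gx|\le|g|,\qquad d(gx,gy)=\frac{d(x,y)}{|gx||gy|},\label{eq:basic}\\
|g|\,d(x,\omega_-(g))\le|gx|\le|g|\,d(x,\omega_-(g))+|g|^{-1}.\label{eq:angle}
\end{gather}

\begin{lemma}\label{lem:holder}
Let \(-1\le t\le0\) and \(0<\zeta\le1\). If \(F\) is a linear map on \(\R^2\) which vanishes on neither \(x\) nor \(y\), then
\[\big||Fx|^t-|Fy|^t\big|\le2|F|^\zeta\big(|Fx|^{t-\zeta}+|Fy|^{t-\zeta}\big)d(x,y)^\zeta.\]
\end{lemma}

\begin{proof}
For \(0<a\le b\) we have \(a^t-b^t\le a^t(1-a/b)\le a^t(1-a/b)^\zeta\le a^{t-\zeta}(b-a)^\zeta\). Moreover \(\big||Fx|-|Fy|\big|\le2|F|d(x,y)\), as one sees by choosing unit representatives whose angle is at most \(\pi/2\).
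\end{proof}

The next lemma is the main point of the paper. Put \(L_m:=4M^2(m+1)^2\).

\begin{lemma}\label{lem:cut}
For any \(g_1,\dots,g_n\in\supp\mu\) and \(x\in\BP\), there is \(m\in\{0,\dots,n\}\) such that
\[|G_m||G_mx|\le L_m\qquad\text{and}\qquad\frac{|G_n|}{|G_nx|}\le\frac{L_m}{|G_mx|^2}.\]
\end{lemma}

\begin{proof}
Take an orthonormal basis \(u,v\) with \(x=\R u\), and let \(u_j:=G_ju\) and \(v_j:=G_jv\). These two vectors span a parallelogram of area \(1\), so
\[v_j=b_ju_j+p_j,\qquad p_j\perp u_j,\qquad|p_j|=|u_j|^{-1},\]
with \(b_0=0\). Apply \(g_{j+1}\) and project onto \(u_{j+1}\). This gives
\[|b_{j+1}-b_j|\le\frac{|g_{j+1}p_j|}{|u_{j+1}|}\le M^2|u_j|^{-2}.\]
Hence, for every \(\ell\le n\),
\[|G_\ell|\le|u_\ell|+|v_\ell|\le|u_\ell|\big(1+|b_\ell|+|u_\ell|^{-2}\big)\le2M^2|u_\ell|\sum_{j=0}^n|u_j|^{-2}.\]
Let \(m\) minimise \(|u_j|/(j+1)\) over \(0\le j\le n\). Since \(\sum_{j\ge0}(j+1)^{-2}<2\), the last sum is at most \(2(m+1)^2|u_m|^{-2}\). Thus \(|G_\ell|\le L_m|u_\ell||u_m|^{-2}\). Now take \(\ell=m\) and \(\ell=n\).
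\end{proof}

\subsection{The functions \(k\) and \(J\)}
Two lemmas translate between the quantities \(I_\gamma\) and moments. Note that \(I_\gamma\le I_0\le0\) and \(\mathrm A\subseteq[0,\log M]\).

\begin{lemma}\label{lem:markov}
For \(a\ge0\), \(s\le0\), \(\alpha\in\mathrm A\) and \(\gamma\in[0,2]\),
\[I_\gamma(\alpha)+a\alpha+s(1-\gamma)\alpha\le\varlimsup_{n\to\infty}\frac1n\log\sup_x\E\big[|G_n|^a|G_nx|^s\big].\]
\end{lemma}

\begin{proof}
On \(E_\gamma(\alpha,\epsilon,n,x)\) we have \(|g|\ge e^{n(\alpha-\epsilon)}\) and, by \eqref{eq:angle}, \(|gx|\le2e^{n((1-\gamma)\alpha+(1+\alpha)\epsilon)}\). Restrict the expectation to this set, then let \(n\to\infty\) and \(\epsilon\to0\).
\end{proof}

The initial segments produced by Lemma \ref{lem:cut} are counted by
\[Y_n(s):=\sup_x\E\big[|G_n|^{-s}\,\mathbf 1\{|G_n||G_nx|\le L_n\}\big].\]

\begin{lemma}\label{lem:Y}
For every \(s\in\R\), we have \(k(-2-s)\le\varlimsup_{n\to\infty}\frac1n\log Y_n(s)\le J(s)\).
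\end{lemma}

\begin{proof}
The points \(x\) with \(d(x,\omega_-(g))\le|g|^{-2}\) have \(\lambda\)-measure at least \(\frac2\pi|g|^{-2}\), and satisfy \(|g||gx|\le2\) by \eqref{eq:angle}. Averaging over \(x\) gives \(Y_n(s)\ge\frac2\pi\E|G_n|^{-2-s}\), which is the first inequality.

For the second, let \(b>J(s)\). For each \(\alpha\in[0,\log M]\), choose \(\epsilon>0\) such that, for large \(n\),
\[e^{n(-s\alpha+|s|\epsilon)}\sup_x\mu^n(E_2(\alpha,\epsilon,n,x))\le e^{nb}.\]
Put \(\delta:=\epsilon\min\{1,\alpha/3\}\) if \(\alpha>0\), and \(\delta:=\epsilon\) if \(\alpha=0\). Suppose that \(|\frac1n\log|g|-\alpha|<\delta\) and \(|g||gx|\le L_n\). For large \(n\), \eqref{eq:angle} gives
\[d(x,\omega_-(g))\le L_n|g|^{-2}\le e^{-n(2\alpha-3\delta)}.\]
So \(g\in E_2(\alpha,\epsilon,n,x)\); when \(\alpha=0\) the condition on the distance is void. Such \(g\) therefore contribute at most \(e^{nb}\) to \(Y_n(s)\). Finitely many of the intervals \((\alpha-\delta,\alpha+\delta)\) cover \([0,\log M]\), so \(Y_n(s)=O(e^{nb})\).
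\end{proof}

In particular \(J\) is finite. Both \(k\) and \(J\) are convex, hence continuous; \(k\) is non-decreasing and \(J\) is non-increasing. So \(k(t)>J(t)\) exactly when \(t>t_c\).

\begin{lemma}\label{lem:zeta}
We have \(-1\le t_c<0\). For \(t\in(t_c,0]\), there is \(\zeta_t\in(0,1+t]\) such that \(J(t-2\zeta)-k(t)\) has the sign of \(\zeta-\zeta_t\) for all \(\zeta\in\R\).
\end{lemma}

\begin{proof}
Lemma \ref{lem:Y} gives \(k(-1)\le J(-1)\), so \(t_c\ge-1\). By Furstenberg's theorem, there is \(N\) with \(\E\log|G_Nx|\ge1\) for all \(x\). Then, for small \(\delta>0\),
\[\sup_x\E|G_Nx|^{-\delta}\le1-\delta+O(\delta^2)<1.\]
The sequence \(\sup_x\E|G_nx|^{-\delta}\) is submultiplicative, so it decays exponentially. Lemma \ref{lem:markov} with \((a,s,\gamma)=(0,-\delta,2)\) gives \(J(0)\le J(-\delta)<0=k(0)\). Hence \(t_c<0\).

Finally, \(\zeta\mapsto J(t-2\zeta)-k(t)\) is convex and non-decreasing. It is negative at \(0\), and non-negative at \(1+t\) by Lemma \ref{lem:Y}. The last assertion follows.
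\end{proof}

\section{The spectral gap}
In this section we fix \(t\in(t_c,0]\) and \(0<\zeta<\zeta_t\).

\subsection{The moment estimate}\label{sec:moment}
Define
\begin{align*}
X_n&:=e^{-nk(t)}\,\E|G_n|^t,&W_n&:=e^{-nk(t)}\sup_x\E\big[|G_n|^\zeta|G_nx|^{t-\zeta}\big],\\
Z_n&:=e^{-nk(t)}\sup_x\E|G_nx|^t,&V_n&:=e^{-nk(t)}\sup_x\E|G_nx|^{t-2\zeta}.
\end{align*}
Since \(t\le0\), the sequence \(X_n\) is supermultiplicative, \(Z_n\) is submultiplicative, and \(X_n\le Z_n\le W_n\). As \(X_n^{1/n}\to1\), it follows that \(X_n\le1\le Z_n\).

\begin{prop}\label{prop:moment}
We have \(\sup_nW_n<\infty\), \(\inf_nX_n>0\) and \(V_n\to0\).
\end{prop}

\begin{proof}
Put \(y_m:=e^{-mk(t)}Y_m(t-2\zeta)\). Since \(J(t-2\zeta)<k(t)\), Lemma \ref{lem:Y} shows that \(y_m\) decays exponentially. So \(B:=\sum_{m\ge0}L_m^\zeta y_m\) is finite. By Lemma \ref{lem:cut},
\[|G_n|^\zeta|G_nx|^{t-\zeta}\le\sum_{m=0}^nL_m^\zeta\,\mathbf 1\{|G_m||G_mx|\le L_m\}\,|G_mx|^{-2\zeta}|G_nx|^t.\]
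Given \(g_1,\dots,g_m\), the conditional expectation of \(|G_nx|^t\) is at most \(|G_mx|^te^{(n-m)k(t)}Z_{n-m}\). Also \(|G_mx|^{t-2\zeta}\le|G_m|^{2\zeta-t}\) by \eqref{eq:basic}. Therefore
\begin{equation}\label{eq:renewal}
W_n\le\sum_{m=0}^nL_m^\zeta y_mZ_{n-m}\le B\max_{j\le n}Z_j.
\end{equation}

Let \(\beta:=-t/(\zeta-t)\in[0,1)\). Then \(|gx|^t=(|g|^\zeta|gx|^{t-\zeta})^\beta(|g|^t)^{1-\beta}\), so H\"older's inequality gives
\begin{equation}\label{eq:interpolation}
1\le Z_n\le W_n^\beta X_n^{1-\beta}\le W_n^\beta.
\end{equation}
Together with \eqref{eq:renewal}, this yields \(\max_{j\le n}W_j\le B(\max_{j\le n}W_j)^\beta\). Thus \(W_n\le B^{1/(1-\beta)}\), and \eqref{eq:interpolation} now bounds \(X_n\) from below.

Lastly, \(|gx|^{t-2\zeta}=(|g||gx|)^{-\zeta}\,|g|^\zeta|gx|^{t-\zeta}\). Splitting according to whether \(|G_n||G_nx|\le L_n\), we obtain \(V_n\le y_n+L_n^{-\zeta}W_n\to0\).
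\end{proof}

\subsection{Proof of the spectral gap}\label{sec:gap}
Write \(Q:=e^{-k(t)}P_t\). By Lemma \ref{lem:holder} and \eqref{eq:basic} respectively,
\begin{align}
e^{-nk(t)}\,\E\big||G_nx|^t-|G_ny|^t\big|&\le4W_n\,d(x,y)^\zeta,\label{eq:weights}\\
e^{-nk(t)}\,\E\big[|G_ny|^td(G_nx,G_ny)^\zeta\big]&\le2V_n\,d(x,y)^\zeta.\label{eq:contract}
\end{align}
For \eqref{eq:contract} we used \(|gx|^{-\zeta}|gy|^{t-\zeta}\le|gx|^{t-2\zeta}+|gy|^{t-2\zeta}\).

We have \(X_n\le Q^n1\le W_n\). So, by \eqref{eq:weights} and Proposition \ref{prop:moment}, the functions \(Q^n1\) are bounded in \(C^\zeta(\BP)\) and bounded away from \(0\). By the Arzel\`a--Ascoli theorem, their Ces\`aro averages have a uniform limit point \(h\in C^\zeta(\BP)\). It satisfies \(h>0\) and \(Qh=h\). Consider the Markov operator \(T\phi:=Q(h\phi)/h\). Its iterates are
\[T^n\phi(x)=\E[q_n(x)\phi(G_nx)],\qquad q_n(x):=e^{-nk(t)}|G_nx|^t\,\frac{h(G_nx)}{h(x)},\qquad\E q_n(x)=1.\]

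\begin{lemma}\label{lem:contraction}
There is \(\theta<1\) such that \([T^n\phi]_\zeta\le C\theta^n[\phi]_\zeta\) for all \(n\) and all \(\phi\in C^\zeta(\BP)\).
\end{lemma}

\begin{proof}
Let
\[\tau_n(x,y):=\tfrac12\E|q_n(x)-q_n(y)|=1-\E\min\{q_n(x),q_n(y)\}.\]
Both \(q_n(x)\) and \(q_n(y)\) are at least \(ce^{-nk(t)}|G_n|^t\). Since \(\inf X_n>0\), there is \(c_0\in(0,1)\) with \(\tau_n\le1-c_0\) for all \(n\). Next, replace \(x\) by \(y\) successively in the factors \(|G_nx|^t\), \(h(G_nx)\) and \(1/h(x)\) of \(q_n(x)\). By \eqref{eq:weights}, \eqref{eq:contract} and the H\"older continuity of \(h\),
\[\tau_n(x,y)\le C(W_n+V_n+Z_n)d(x,y)^\zeta\le Cd(x,y)^\zeta.\]
So we can fix \(K\ge1\) such that, for all \(n\),
\[\tau_n\le(1-c_0)D,\qquad\text{where }D(x,y):=\min\{1,Kd(x,y)^\zeta\}.\]

Let \([\phi]_D\) be the Lipschitz constant of \(\phi\) for \(D\). Then \([\phi]_D\le[\phi]_\zeta\le K[\phi]_D\) and \(\osc\phi:=\max\phi-\min\phi\le[\phi]_D\). Write
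\[T^n\phi(x)-T^n\phi(y)=\E\big[(q_n(x)-q_n(y))\phi(G_nx)\big]+\E\big[q_n(y)(\phi(G_nx)-\phi(G_ny))\big].\]
As \(q_n(x)-q_n(y)\) has mean zero, the first term has modulus at most \(\tau_n(x,y)\osc\phi\). By \eqref{eq:contract}, the second has modulus at most \(CV_n[\phi]_\zeta d(x,y)^\zeta\). Hence
\[[T^n\phi]_D\le(1-c_0+CKV_n)[\phi]_D.\]
Since \(V_n\to0\), some power of \(T\) strictly contracts \([\cdot]_D\), and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:gap}, except for analyticity]
The Markov operator \(T\) preserves \(C(\BP)\), so it has an invariant probability measure \(\sigma\). The function \(T^n\phi-\sigma(\phi)\) has zero \(\sigma\)-mean, so its supremum norm is at most \([T^n\phi]_\zeta\). Put
\[\nu_t(f):=\frac{\sigma(f/h)}{\sigma(1/h)},\qquad h_t:=\sigma(1/h)\,h.\]
Then \(\nu_t(Qf)=\nu_t(f)\), \(Qh_t=h_t\) and \(\nu_t(h_t)=1\). Lemma \ref{lem:contraction}, applied to \(\phi=f/h\), gives
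\[|Q^nf-\nu_t(f)h_t|_\zeta\le C\theta^n|f|_\zeta.\]
The operator \(S_t:=Q-\nu_t\otimes h_t\) satisfies \(S_t^n=Q^n-\nu_t\otimes h_t\), so its spectral radius is at most \(\theta\).

The \(Q^n\) are uniformly bounded on \(C(\BP)\), in which \(C^\zeta(\BP)\) is dense. So \(Q^nf\to\nu_t(f)h_t\) uniformly for every continuous \(f\). Consequently, a continuous function fixed by \(Q\) is a multiple of \(h_t\), and a finite measure fixed by \(\dual{Q}\) is a multiple of \(\nu_t\). This proves uniqueness, and shows that \(\nu_t\) and \(h_t\) do not depend on \(\zeta\).
\end{proof}

\subsection{Analyticity of \(k\)}
We use the following standard fact \cite[Chapter VII, \S1.3]{Kat95}. Suppose that one member of a holomorphic family of bounded operators has an algebraically simple eigenvalue, and that the rest of its spectrum lies in a strictly smaller disc about \(0\). Then the same is true of nearby members, and this eigenvalue is holomorphic in the parameter.

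Complex-valued \(C^\zeta(\BP)\) is a Banach algebra. On it the maps \(f\mapsto f\circ g\), and in it the functions \(x\mapsto\log|gx|\), are bounded uniformly over \(g\in\supp\mu\). Expanding \(e^{z\log|gx|}\) in powers of \(z\) shows that \(z\mapsto P_z\) is entire. Now let \(t\in(t_c,0)\). For real \(s\) near \(t\) we still have \(s\in(t_c,0)\) and \(J(s-2\zeta)<k(s)\), that is, \(\zeta<\zeta_s\). So the dominant eigenvalue of \(P_s\) on \(C^\zeta(\BP)\) is \(e^{k(s)}\), and \(k\) is analytic near \(t\). This completes the proof of Theorem \ref{theo:gap}.\qed

\section{Concluding the proofs}
We continue to assume that \(t\in(t_c,0]\).

\subsection{Estimates for \(I_\gamma(\alpha)\)}
\begin{proof}[Proof of Theorem \ref{theo:I}]
Let \(0<\zeta<\zeta_t\). Proposition \ref{prop:moment} and Lemma \ref{lem:markov}, with \((a,s)=(\zeta,t-\zeta)\), give
\[I_\gamma(\alpha)+t(1-\gamma)\alpha+\zeta\gamma\alpha\le k(t).\]
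Let \(\zeta\uparrow\zeta_t\).
\end{proof}

\subsection{Frostman dimension of the eigenmeasures}\label{sec:dimension}
For a finite measure \(\eta\) on \(\BP\) and \(s\le0\), define the Riesz potential
\[U_s\eta(x):=\int|\ip{x}{w}|^s\diff\eta(w)=\int d(x^\perp,w)^s\diff\eta(w).\]
Let \(s<0\). If \(U_s\eta\) is bounded, then \(\dim_F\eta\ge-s\) by Markov's inequality. Conversely, if \(\dim_F\eta>-s\), then summing over dyadic annuli shows that \(U_s\eta\) is bounded. The potential \(U_s\lambda\) is a constant \(\Lambda_s\), which is finite for \(s>-1\).

The relation \(|g^*w|\,|\ip{x}{g^*w}|=|gx|\,|\ip{gx}{w}|\) and Tonelli's theorem give, for \(\zeta\ge0\),
\begin{equation}\label{eq:duality}
U_{t-\zeta}\big(\dual{\sP_t^n}\eta\big)(x)=\E\left[|G_nx|^{t-\zeta}\int|G_n^*w|^\zeta\,|\ip{G_nx}{w}|^{t-\zeta}\diff\eta(w)\right].
\end{equation}
By an \textit{eigenmeasure} we shall mean a probability measure \(\eta\) with \(\dual{\sP_t}\eta=e^{k(t)}\eta\).

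\begin{lemma}\label{lem:lower}
There is an eigenmeasure \(\eta\) with \(\dim_F\eta\ge\zeta_t-t\).
\end{lemma}

\begin{proof}
Let \(\eta_n:=e^{-nk(t)}\dual{\sP_t^n}\lambda\). If \(0<\zeta<\zeta_t\), then \(t-\zeta>-1\). So \eqref{eq:duality}, the bound \(|G_n^*w|\le|G_n|\) and Proposition \ref{prop:moment} give
\[c\le X_n\le\eta_n(\BP)\le U_{t-\zeta}\eta_n(x)\le\Lambda_{t-\zeta}W_n\le C.\]
Let \(\eta\) be a weak* limit point of the Ces\`aro averages of the \(\eta_n\). It is finite, non-zero and fixed by \(e^{-k(t)}\dual{\sP_t}\). The kernel of \(U_{t-\zeta}\) is lower semi-continuous, so \(U_{t-\zeta}\eta\) is bounded for each \(0<\zeta<\zeta_t\). It remains to normalise \(\eta\).
\end{proof}

\begin{lemma}\label{lem:upper}
Every eigenmeasure \(\eta\) satisfies \(\dim_F\eta\le\zeta_t-t\).
\end{lemma}

\begin{proof}
Suppose that \(\dim_F\eta>\zeta-t\) with \(\zeta>0\). Then \(U_{t-\zeta}\eta\) is bounded. Also \(\eta\) has no atoms, so the continuous function \(y\mapsto\int d(w,y)^\zeta\diff\eta(w)\) has a positive minimum \(c\). By \eqref{eq:angle} applied to \(g^*\), we get \(\int|g^*w|^\zeta\diff\eta(w)\ge c|g|^\zeta\). Since \(|\ip{G_nx}{w}|^{t-\zeta}\ge1\), \eqref{eq:duality} gives
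\[c\,\E\big[|G_n|^\zeta|G_nx|^{t-\zeta}\big]\le e^{nk(t)}\sup U_{t-\zeta}\eta.\]
Lemma \ref{lem:markov} with \(\gamma=2\) now yields \(J(t-2\zeta)\le k(t)\). Hence \(\zeta\le\zeta_t\).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Apply Lemmas \ref{lem:zeta}, \ref{lem:lower} and \ref{lem:upper}, with \(t=0\), to the law of \(g_1^*\). For this law the only eigenmeasure is \(\nu_F\), and \(\mathrm A\) is unchanged. The function \(I_2\) becomes \({}^*\!I_2\), because \(d(x,\omega_-(g^*))=d(x^\perp,\upsilon_+(g))\).
\end{proof}

\subsection{The leading eigenfunction}
\begin{proof}[Proof of Theorem \ref{theo:measure}]
Lemmas \ref{lem:lower} and \ref{lem:upper} provide an eigenmeasure \(\snu_t\) of dimension \(\zeta_t-t\). If \(t=0\), it is unique by Furstenberg's theorem, and the formula for \(h_0\equiv1\) is trivial. Assume that \(t<0\).

Let \(\eta\) be any eigenmeasure with \(\dim_F\eta>-t\). Then \(\eta\) has no atoms, and \(U_{t-\zeta}\eta\) is bounded for small \(\zeta>0\). Lemma \ref{lem:holder} with \(F=\ip{\cdot}{w}\), integrated over \(w\), shows that \(U_t\eta\) is continuous. By \eqref{eq:duality} with \(\zeta=0\) and \(n=1\), we have \(P_t(U_t\eta)=e^{k(t)}U_t\eta\). So \(U_t\eta\) is a multiple of \(h_t\). Since \(\lambda(U_t\eta)=\Lambda_t\), it follows that
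\[U_t\eta=\frac{\Lambda_t}{\lambda(h_t)}\,h_t.\]
This is the formula for \(h_t\). The right side does not depend on \(\eta\), so \(\eta=\snu_t\) by Proposition \ref{prop:riesz}(ii).

We already know that \(h_t\in C^\zeta(\BP)\) for \(\zeta<\zeta_t\), and that \(\zeta_t\le1+t\). Conversely, if \(h_t\in C^\zeta(\BP)\) with \(\zeta<1+t\), then Proposition \ref{prop:riesz}(i) gives \(\zeta-t\le\dim_F\snu_t=\zeta_t-t\). This proves \eqref{eq:exponent}.
\end{proof}

\appendix
\section{Riesz potentials on the projective line}

\begin{prop}\label{prop:riesz}
Let \(-1<t<0\), and let \(\eta\) be a probability measure on \(\BP\) whose potential \(U:=U_t\eta\) is bounded.
\begin{enumerate}[label=(\roman*)]
\item If \(U\in C^\zeta(\BP)\) with \(0<\zeta<1+t\), then \(\dim_F\eta\ge\zeta-t\).
\item The function \(U\) determines \(\eta\).
\end{enumerate}
\end{prop}

\begin{proof}
Given \(x\in\BP\), choose an orthonormal basis \(e_1,e_2\) with \(x=\R e_1\), and represent \(w\in\BP\) by a unit vector \((w_1,w_2)\). Thus \(|w_1|=d(x^\perp,w)\). For \(0<r\le1\), let
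\[\kappa_r(x,w):=|w_1|^t-(w_1^2+r^2w_2^2)^{t/2}\ge0.\]
From \(w_1^2+r^2w_2^2\ge r^2\) and the mean value theorem, respectively,
\begin{equation}\label{eq:kappa}
\kappa_r\ge(2^{-t}-1)r^t\ \text{ if }|w_1|\le r/2,\qquad\kappa_r\le r^2|w_1|^{t-2}.
\end{equation}

Extend \(U\) to the \(t\)-homogeneous function \(H(v):=|v|^tU(\R v)=\int|v_1w_1+v_2w_2|^t\diff\eta(w)\) on \(\R^2\setminus\{0\}\). By Tonelli's theorem and rotation invariance,
\[\frac1\pi\int_{-\pi/2}^{\pi/2}H(\cos\theta,r\sin\theta)\diff\theta=\Lambda_t\int(w_1^2+r^2w_2^2)^{t/2}\diff\eta(w).\]
Subtracting this from the same identity at \(r=0\), and using homogeneity, we obtain
\begin{equation}\label{eq:extension}
\Lambda_t\int\kappa_r(x,w)\diff\eta(w)=\frac1\pi\int_{-\pi/2}^{\pi/2}\big(H(1,0)-H(1,r\tan\theta)\big)(\cos\theta)^t\diff\theta.
\end{equation}

(i) For all \(s\in\R\) we have \(d(x,\R(1,s))\le|s|\) and \(1-(1+s^2)^{t/2}\le\min\{1,s^2\}\le|s|^\zeta\). So \(|H(1,0)-H(1,s)|\le|U|_\zeta|s|^\zeta\). Since \(t-\zeta>-1\), the function \(|\tan\theta|^\zeta(\cos\theta)^t\) is integrable. The right side of \eqref{eq:extension} is therefore \(O(r^\zeta)\), uniformly in \(x\). By \eqref{eq:kappa}, \(\eta(B(x^\perp,r/2))=O(r^{\zeta-t})\).

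(ii) The number \(a_r:=\int\kappa_r(x,w)\diff\lambda(x)\) is finite and independent of \(w\). By \eqref{eq:kappa}, \(a_r\ge cr^{1+t}\), while \(\kappa_r(\cdot,w)=O(r^2)=o(a_r)\) outside any neighbourhood of \(w^\perp\). Hence the probability measures \(a_r^{-1}\kappa_r(x,w)\diff\lambda(x)\) converge weak* to \(\delta_{w^\perp}\) as \(r\to0\). By dominated convergence, the measures
\[a_r^{-1}\left(\int\kappa_r(x,w)\diff\eta(w)\right)\diff\lambda(x)\]
converge weak* to the image of \(\eta\) under \(w\mapsto w^\perp\). By \eqref{eq:extension}, these measures depend only on \(U\).
\end{proof}

\end{document}
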